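\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the Dysthe equation]{Global well-posedness and scattering for the Dysthe equation in sharp critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the two-dimensional Dysthe equation. We prove global well-posedness and scattering under a critical smallness condition on the linear evolution which does not restrict the mass. The condition involves a weight at the frequency where the dispersion degenerates. We show that the small data theorem stated in $L^2(\R^2)$ by Mosincat, Pilod and Saut is false without such a weight: the global flow map is not $C^3$, and for generic small data the solution is not in their resolution space. In a two-parameter family of weighted spaces containing $L^2(\R^2)$, we determine exactly those in which the small data theory holds. The answer is $L^2\cap\dot H^{-1/2}$ corrected by an angular logarithm, whose power must be at least $1/4$. The proof rests on an improved estimate for three waves generating a much longer one.
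\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its physical motivation}
The envelope of a narrow-band train of gravity waves on deep water is described to leading order by a nonelliptic cubic Schr\"odinger equation. Dysthe \cite{Dy} carried the expansion in the wave steepness one step further. In the normalization of \cite{MPS}, his equation is
\begin{equation}\label{D}
\begin{split}
2i\big(\partial_tv+\tfrac12\partial_xv\big)&-\tfrac14\partial_x^2v+\tfrac12\partial_y^2v-\tfrac i8\big(\partial_x^3v-6\partial_x\partial_y^2v\big)\\
&=4|v|^2v+2iv(v\partial_x\bar v-\bar v\partial_xv)-10i|v|^2\partial_xv-4v\,\partial_x\mathcal R_x(|v|^2),
\end{split}
\end{equation}
where $v:\R\times\R^2\to\mathbb C$ and $\partial_x\mathcal R_x$ has symbol $\xi^2(\xi^2+\mu^2)^{-1/2}$. The Hessian of the dispersion relation vanishes at the single frequency $(2/3,0)$. Moving this point to the origin (Lemma \ref{cov}) gives an equation of the form
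\begin{equation}\label{E}
\partial_tu+\partial_x(\partial_x^2-3\partial_y^2)u=c_1|u|^2u+c_2|u|^2\partial_xu+c_3u^2\partial_x\bar u+c_4uA(|u|^2),\qquad u(0)=f.
\end{equation}
Here $A$ is a Fourier multiplier whose symbol is real, even, homogeneous of degree one and smooth away from the origin. We allow arbitrary $c_j\in\mathbb C$. The coefficients coming from \eqref{D} satisfy
\begin{equation}\label{phys}
c_1\in i\R\setminus\{0\},\qquad c_2,c_3\in\R,\qquad c_4\in i\R .
\end{equation}

Two scalings compete in \eqref{E}. The terms with a derivative are critical in $L^2$, while $|u|^2u$ is critical in $\dot H^{-1/2}$. The latter term is of lower order on bounded time intervals, but it dominates at low frequencies and long times.

\subsection{Main results and comments}
Local solutions of \eqref{D} were constructed by de Bouard \cite{dB} for analytic data, and in Sobolev spaces of decreasing regularity by Chihara \cite{Chi}, Koch and Saut \cite{KS}, and Grande, Kurianski and Staffilani \cite{GKS}. Mosincat, Pilod and Saut \cite{MPS} reached $H^s$ for all $s>0$. The modified Novikov--Veselov equation has the same linear part as \eqref{E} and no term $|u|^2u$. Its small data theory in $L^2$ goes back to Schottdorf \cite{Sch}, and Nachman, Perry and Tataru \cite{NPT} treated large data by inverse scattering.

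The reference global result for \eqref{D} is \cite[Theorem 1.1]{MPS}. It asserts that small data in $L^2$ give solutions in a global space $\mathcal Y$ of $U^2$ type, that these depend smoothly on the data, and that they scatter. Its proof uses a global in time $L^2$ bound for the product of two waves with frequencies $\lesssim1$ (Corollary 3.6(ii) in the arXiv version). This bound is false. Indeed, if $u$ is a linear solution, then so is $\lambda u(\lambda^3t,\lambda x,\lambda y)$, with the same mass and with $L^4(\R^3)$ norm $\lambda^{-1/4}\|u\|_{L^4}$. We show that the theorem itself fails as stated, and we prove a replacement which also covers data of large mass.

We identify a frequency $(\xi,\mu)$ with $\zeta=\xi+i\mu$. The linear group of \eqref{E} is $S(t)=e^{itw(D)}$, where $w(\zeta)=\re\zeta^3=\xi^3-3\xi\mu^2$ vanishes on three lines. Put
\[
\Lambda(\zeta)=1+\log\frac{|\zeta|^3}{|w(\zeta)|},\qquad \varrho(N)=N^{-1/2}+N^{-1/6}.
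\]
For $N\in2^{\mathbb Z}$ and $n\in\{1,2,4,\dots\}$, let $P_N$ be the sharp Fourier projection to $\{N\le|\zeta|<2N\}$, and let $P_{N,n}$ be the projection to the part of this annulus where $n\le\Lambda<2n$. We set
\begin{equation}\label{B}
\|f\|_{\B}=\sup_N\|P_Nf\|_{L^2}+\Big(\sum_{N,n}\big(\varrho(N)\,n^{1/6}\|P_{N,n}f\|_{L^2}\big)^3\Big)^{1/3}.
\end{equation}
\emph{When $c_1=0$, the second term is omitted.} For a time interval $I$, we define $\|u\|_{\Z(I)}$ by the same formula with $N^{1/4}\|\cdot\|_{L^4(I\times\R^2)}$ in place of $\|\cdot\|_{L^2}$. The solution spaces $X^r(I)\subset C_b(I;H^r)$ are defined in Section \ref{prelim}.

\begin{theorem}\label{T1}
Let $r\ge0$ and $R\ge1$. There exists $\delta>0$ with the following property. If $I\ni0$ is an interval and $f\in H^r(\R^2)$ satisfies
\[
\|f\|_{\B}\le R,\qquad \|S(\cdot)f\|_{\Z(I)}\le\delta,
\]
then \eqref{E} has a unique solution $u\in X^r(I)$. It satisfies $\|u\|_{X^r(I)}\lesssim\|f\|_{H^r}$, and $S(-t)u(t)$ converges in $H^r$ at both ends of $I$. In particular, every $f\in L^2$ with $\|f\|_\B$ small enough gives a global solution which scatters in $L^2$, whatever its mass.
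\end{theorem}

\begin{remark}
The norm \eqref{B} does not control the mass. If $\varphi=P_1\varphi\ne0$ has bounded Fourier transform, then $\varepsilon\sum_{k=1}^K2^k\varphi(2^k\cdot)$ has $\B$ norm $O(\varepsilon)$ and mass $\sim\varepsilon^2K$. When $c_1=0$, Theorem \ref{T1} weakens smallness in $L^2$ to smallness in $\dot B^0_{2,\infty}$. It also applies to data which are large in $\B$: for any $g\in L^2\cap\B$ one can take $f=S(T)g$ and $I=[0,\infty)$ with $T$ large.
\end{remark}

The weight in \eqref{B} is dictated by the equation. For $s,\beta\ge0$ define the Hilbert space $\HH^{s,\beta}$ by
\[
\|f\|_{\HH^{s,\beta}}=\big\|\big(1+(|\zeta|^{-s}+|\zeta|^{-s/3})\Lambda(\zeta)^\beta\big)\widehat f\,\big\|_{L^2}.
\]
Thus $\HH^{0,0}=L^2$, $\HH^{s,0}=L^2\cap\dot H^{-s}$, and $\HH^{1/2,1/6}\subset\B$.

\begin{theorem}\label{T2}
Let $c_1\ne0$ and $s,\beta\ge0$. The following are equivalent.
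\begin{enumerate}
\item[(a)] The data in some neighborhood of $0$ in $\HH^{s,\beta}$ give global solutions of \eqref{E}, and the flow map is $C^3$ from this neighborhood to $C_b(\R;\HH^{s,\beta})$.
\item[(b)] $s=\frac12$ and $\beta\ge\frac14$.
\end{enumerate}
In that case the flow map is real analytic near $0$, and small solutions scatter in $\HH^{s,\beta}$.
\end{theorem}

So (a) fails in $L^2$, and in $L^2\cap\dot H^{-s}$ for every $s\geq0$. Small $L^2$ data still give global solutions, but these are typically not close to linear waves in the sense claimed in \cite{MPS}. Write
\[
\var_p(u;I)=\sup_{t_0<\dots<t_K\in I}\Big(\sum_{k=1}^K\|S(-t_k)u(t_k)-S(-t_{k-1})u(t_{k-1})\|_{L^2}^p\Big)^{1/p}.
\]

\begin{theorem}\label{T3}
Assume \eqref{phys}. There is $\delta_0>0$ such that \eqref{E} is globally well-posed in the ball $\{\|f\|_{L^2}<\delta_0\}$. For all $f$ in this ball outside a meagre set,
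\[
\var_p(u;[0,\infty))=\infty\qquad\text{for every }1\le p<\infty .
\]
For the corresponding data, \eqref{D} has no solution in the space $\mathcal Y$ of \cite{MPS}.
\end{theorem}

The following consequence can be stated in the original variables.

\begin{corollary}\label{C}
\textup{(i)} If $\|v_0\|_{L^2}+\|v_0\|_{L^{4/3}}$ is small enough, then the solution of \eqref{D} with datum $v_0$ is global and scatters in $L^2$.

\textup{(ii)} Let $0\ne v_0\in L^2$, and multiply $v_0$ by independent symmetric random signs on the squares of the unit grid. With probability at least $1-C\exp(-c\|v_0\|_{L^2}^{-2})$, the resulting solution is global and scatters in $L^2$.
\end{corollary}

\begin{remark}
Infinite variation does not prevent convergence. We do not decide whether $S(-t)u(t)$ converges for \emph{every} small $f\in L^2$; see Section \ref{final}.
\end{remark}

We now describe the proofs. The usual linear and bilinear Strichartz estimates show that three waves of frequency one generate at frequency $M\ll1$ a wave of size $O(M^{1/2})$ in $L^2$. This misses $\dot H^{-1/2}$ by a logarithm, and it is optimal for waves concentrated near a line on which $w=0$. Our main observation is that a power of $M$ is gained as soon as \emph{one} of the three waves stays away from these lines. If that wave has $\Lambda\sim n$, only $O(n)$ dyadic values of $M$ contribute. This count produces the exponents $1/4$ and $1/6$.

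The framework is that of Koch and Tataru \cite{KT} and Hadac, Herr and Koch \cite{HHK}, as in \cite{MPS,Sch}. Smallness in an $\ell^\infty$ Besov norm was used in this framework by Koch and Marzuola \cite{KM}, and control of large data by a Strichartz norm appears in \cite{NPT}. The closest analogue of Theorem \ref{T2} is the work of Correia and Kinoshita \cite{CK} on the modified Zakharov--Kuznetsov equation. They use power weights along lines where the Hessian degenerates, whereas on our lines it does not. The proof of Theorem \ref{T3} uses a small dispersion limit in the spirit of Christ, Colliander and Tao \cite{CCT}. A related loss of regularity for mass-subcritical Schr\"odinger equations was found by Lee \cite{Lee}. Randomization in physical space is due to Murphy \cite{Mu}.

Section \ref{prelim} contains the change of variables and the function spaces. The bilinear estimates are proved in Section \ref{stri} and the theorems in Section \ref{proofs}. Section \ref{final} discusses what remains open.

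\section{Preliminaries and linear estimates}\label{prelim}

\subsection{Notation}
The letters $N,M$ range over $2^{\mathbb Z}$, and $n,m$ over $\{1,2,4,\dots\}$. The constants $C,c>0$ may change from line to line. Implicit constants may depend on the equation and on fixed exponents, but not on the time interval. We write $Sf$ for the free solution $t\mapsto S(t)f$, and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. Since $w$ is odd, complex conjugation commutes with $S(t)$, $P_N$ and $P_{N,n}$. The resonance function is
\begin{equation}\label{Om}
\Omega(a,b)=w(a+b)-w(a)-w(b)=3\re\big(a(b+\tfrac a2)^2\big)-\tfrac34w(a),\qquad a,b\in\mathbb C .
\end{equation}
We denote by $\Pi_L$ the bilinear Fourier multiplier in space with symbol $1_{\{|\Omega(a,b)|\le L\}}$.

\subsection{Linear transformation}
The following is the transformation of \cite[Lemma 2.1]{MPS}. We need the value of $c_1$.

\begin{lemma}\label{cov}
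Write $v(t,x,y)=e^{i(2x/3-8t/27)}u\big(-\frac t{16},x-\frac{5t}{12},\frac y{\sqrt2}\big)$. Then \eqref{D} becomes \eqref{E}, where $A$ has symbol $\xi^2(\xi^2+\mu^2/2)^{-1/2}$ and
\[
(c_1,c_2,c_3,c_4)=\big(\tfrac{320}3i,\ 96,\ -16,\ -32i\big).
\]
\end{lemma}

\begin{proof}
After division by $2i$ and rescaling of $y$, equation \eqref{D} reads
\[
\partial_tv+i\omega(D)v=-2i|v|^2v-6|v|^2\partial_xv+v^2\partial_x\bar v+2ivA(|v|^2),
\]
where
\[
\omega=\tfrac12\xi-\tfrac18(\xi^2-\mu^2)+\tfrac1{16}w(\zeta)=\tfrac1{16}w\big(\zeta-\tfrac23\big)+\tfrac5{12}\big(\xi-\tfrac23\big)+\tfrac8{27}.
\]
The factor $e^{2ix/3}$ changes the first nonlinear coefficient to $-2i-4i-\frac23i=-\frac{20}3i$. The change of time multiplies all coefficients by $-16$.
\end{proof}

\subsection{Function spaces}
Let $V=V(I)$ be the Banach space of continuous $u:I\to L^2$ such that
\[
\|u\|_V=\sup_{t\in I}\|u(t)\|_{L^2}+\var_2(u;I)<\infty .
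\]
For such $u$, the function $S(-t)u(t)$ has limits at the ends of $I$. Define
\[
\|u\|_{X^r}=\big\|\langle N\rangle^r\|P_Nu\|_V\big\|_{\ell^2_N},\qquad
\|u\|_{E^{q,\beta}}=\big\|\varrho(N)n^\beta\|P_{N,n}u\|_V\big\|_{\ell^q_{N,n}},\qquad W^\beta=X^0\cap E^{2,\beta}.
\]
By orthogonality, the limits of $S(-t)u(t)$ exist in $H^r$ if $u\in X^r$, and in $\HH^{1/2,\beta}$ if $u\in W^\beta$. We let $\|\cdot\|_\X$ be the norm \eqref{B} with $V$ in place of $L^2$. Minkowski's inequality gives
\begin{equation}\label{L1}
\Big\|\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^r(I)}\lesssim\|F\|_{L^1(I;H^r)} .
\end{equation}

An \emph{atom} is a finite sum $\sum_k1_{I_k}(t)S(t)f_k$, where the $I_k$ are disjoint bounded intervals and $\sum_k\|f_k\|_{L^2}^2\le1$. Linear $L^p_tL^q_{xy}$ estimates with $p\ge2$ pass from free solutions to atoms by summation over the intervals. So do $L^2(\R^3)$ estimates for bilinear operators acting at fixed time.

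Fix $\chi\in\mathcal S(\R)$ with $\int\chi=1$ and $\operatorname{supp}\widehat\chi\subset[-1,1]$, and put
\[
Q_Lu(t)=\int L\chi(L\theta)S(\theta)u(t-\theta)\,d\theta .
\]
The space-time Fourier transform of $Q_Lu$ is supported in $|\tau-w(\zeta)|\le L$. If $u$ is an atom, then $Q_Lu$ is an integrable superposition of atoms and obeys the same estimates. The next facts are standard \cite{KT,HHK}.

\begin{lemma}\label{atoms}
\textup{(i)} If $F\in L^1_{\rm loc}(I;L^2)$, then $\|\int_0^tS(t-t')F\,dt'\|_V\le2\sup_v|\int F\bar v|$, where $v$ ranges over the atoms supported in compact subintervals of $I$.

\textup{(ii)} If $\|u\|_V\le1$ and $J\subset I$ is a compact interval, then $1_Ju=C\sum_{j\ge0}u^j$ in $L^\infty L^2$, where each $u^j$ is an atom with $\sup_k\|f_k\|_{L^2}\le2^{-j}$. The $u^j$ inherit the frequency localization of $u$.

\textup{(iii)} If $u$ is an atom, then $\|u-Q_Lu\|_2\lesssim L^{-1/2}$.
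\end{lemma}

\begin{proof}
Part (i) is duality in $\ell^2L^2$. For (ii), approximate $S(-t)u(t)$ on $J$ by a step function, beginning a new step each time it has moved by $2^{-j}$. There are at most $4^j+1$ steps. Now take differences of consecutive approximations. For (iii), the function $u-S(\theta)u(\cdot-\theta)=\sum_k(1_{I_k}-1_{I_k+\theta})Sf_k$ has at most two nonzero terms at each time. Its $L^2(\R^3)$ norm is therefore at most $2|\theta|^{1/2}$.
\end{proof}

\section{Linear and bilinear Strichartz estimates}\label{stri}

\subsection{Linear Strichartz estimate}
We have $\det\nabla^2w=-36|\zeta|^2$. The Stein--Tomas theorem on the unit annulus and scaling give the known estimate (see \cite{KPV} and \cite[Proposition 3.2]{MPS})
\begin{equation}\label{L4}
\|SP_Nf\|_4\lesssim N^{-1/4}\|f\|_{L^2},\qquad N\in2^{\mathbb Z}.
\end{equation}
Interpolation with $L^\infty_tL^2_{xy}$ gives the constant $N^{-1/6}$ in $L^6_tL^3_{xy}$. If $u=P_Nu$, the atoms of Lemma \ref{atoms}(ii) satisfy
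\begin{equation}\label{L4j}
\|u^j\|_4\lesssim N^{-1/4}2^{-j/2}.
\end{equation}

\subsection{Bilinear Strichartz estimates}
Part (i) below is known; see \cite{An,MPS}. Parts (ii) and (iii) are the new ingredients.

\begin{proposition}\label{bil}
Let $\|f\|_{L^2},\|g\|_{L^2}\le1$.

\textup{(i)} We have $\|SP_Nf\cdot SP_Mg\|_2\lesssim\min(N,M)^{1/2}\max(N,M)^{-1}$.

\noindent
Suppose now that $\widehat f$ and $\widehat g$ are supported in subsets $F$ and $G$ of $\{|\zeta|\le8\}$, and that $|w|\ge\kappa$ on $F$, where $0<\kappa\le1$.

\textup{(ii)} If $G$ lies within distance $d\le c\kappa$ of $\{w=0\}$, then $\|Sf\cdot Sg\|_2\lesssim\kappa^{-C}d^{1/4}$.

\textup{(iii)} If $|b|,|a+b|,|a-b|\ge\kappa$ for all $a\in F$ and $b\in G$, then $\|\Pi_L(Sf,Sg)\|_2\lesssim\kappa^{-C}L^{1/8}$.
\end{proposition}

\begin{proof}
By Plancherel's theorem, $\|Sf\cdot Sg\|_2^2$ is at most a constant times
\begin{equation}\label{quad}
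\int|\widehat f(a)\widehat g(b)\widehat f(a')\widehat g(b')|\,\delta(a+b-a'-b')\,\delta\big(w(a)+w(b)-w(a')-w(b')\big).
\end{equation}
Bound the product by $|\widehat f(a)\widehat g(b)|^2+|\widehat f(a')\widehat g(b')|^2$. By symmetry and the coarea formula, \eqref{quad} is controlled by
\begin{equation}\label{coarea}
\sup_{\eta,\tau}\int_{\{w(\eta-b')+w(b')=\tau\}}\frac{d\mathcal H^1(b')}{|a'+b'|\,|a'-b'|},\qquad a'=\eta-b',
\end{equation}
where $a'$ and $b'$ are restricted to the supports of $\widehat f$ and $\widehat g$. The curve is a conic, so its length inside a disc is at most a constant times the radius.

(i) We may assume $N\ge M$. If $N\ge4M$, the length is $O(M)$ and the denominator is $\gtrsim N^2$. Otherwise we use \eqref{L4} twice.

(ii) Rotation by $\pi/3$ changes the sign of $w$, so we may assume $G\subset\{|\xi|\le d\}$. On $F$ we have $|\re a'|\gtrsim\kappa$. Hence $|\re\eta|\gtrsim\kappa$ and $|a'\pm b'|\gtrsim\kappa$. For $b'=\xi+i\mu\in G$,
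\[
w(\eta-b')+w(b')=(\re\eta)^3-3(\re\eta)(\im\eta-\mu)^2+O(d).
\]
The relevant part of the conic is thus contained in two discs of radius $O((d/\kappa)^{1/2})$, and \eqref{coarea} is $O(\kappa^{-5/2}d^{1/2})$.

(iii) We must bound \eqref{quad} under the additional restriction $|\Omega(a,b)|=|\Omega(a',b')|\le L$. This time we bound the product by $|\widehat f(a)\widehat g(b')|^2+|\widehat f(a')\widehat g(b)|^2$. The two terms are symmetric. Fix $a\in F$ and $b'\in G$, and put $\eta=a-b'$. Then $a'=b+\eta$, and $b$ lies on the conic
\[
h(b):=w(b+\eta)-w(b)-w(a)+w(b')=0 .
\]
We have $|\nabla h(z)|=3|\eta||2z+\eta|$ for all $z$. In particular,
\begin{equation}\label{grad}
|\nabla h(b)|=3|a-b'||a'+b|\ge3\kappa^2,\qquad |\nabla h(-a/2)|=3|a-b'||b'|\ge3\kappa^2 .
\end{equation}
By the first bound and the coarea formula, it suffices to cover the set
\[
\Sigma=\{b:\ |b|\le8,\ h(b)=0,\ |\Omega(a,b)|\le L\}
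\]
by $O(1)$ discs of radius $O(\kappa^{-C}L^{1/4})$. This is trivial unless $L\le c\kappa^2$, which we now assume.

By \eqref{Om}, there are orthonormal coordinates $(X,Y)$ for $b$, centered at $-a/2$, in which
\[
\Omega(a,b)=6|a|(XY-p),\qquad p=\frac{w(a)}{8|a|}.
\]
Here $|a|\ge\kappa$ and $\kappa\lesssim|p|\lesssim1$. On $\Sigma$ we therefore have $\kappa\lesssim|X|\lesssim1$ and $Y=p/X+O(L\kappa^{-2})$. The polynomial $h$ is harmonic, so
\[
h=h_1(X^2-Y^2)+h_2XY+h_3X+h_4Y+h_5
\]
with bounded coefficients. The second bound in \eqref{grad} gives $|h_3|+|h_4|\ge3\kappa^2$. On $\Sigma$,
\[
X^2h(X,p/X)=h_1X^4+h_3X^3+(h_2p+h_5)X^2+h_4pX-h_1p^2=O(L\kappa^{-2}).
\]
This polynomial has a coefficient of size $\gtrsim\kappa^3$. The set of bounded $X$ where it is $O(L\kappa^{-2})$ consists of at most four intervals. By Lagrange interpolation at five equally spaced points, each has length $O((L\kappa^{-5})^{1/4})$. The formula for $Y$ now gives the required discs.
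\end{proof}

\section{Proof of the main results}\label{proofs}

Define the real-trilinear operator
\[
\I(u_1,u_2,u_3)(t)=\int_0^tS(t-t')\big[c_1u_1\bar u_2u_3+c_2u_1\bar u_2\partial_xu_3+c_3u_1u_3\partial_x\bar u_2+c_4u_3A(u_1\bar u_2)\big]dt'.
\]
For rough functions, $\I$ is defined by summing over the dyadic pieces of the $u_j$. The estimates below give convergence of this sum. A \emph{solution} of \eqref{E} is a function which belongs to $X^0$ on compact intervals and satisfies $u=Sf+\I(u,u,u)$. Given $N_1,N_2,N_3$, we write $N^*$ for their maximum and $N_*$ for their minimum.

\subsection{Trilinear estimates}

\begin{lemma}\label{four}
Let $u_j=P_{N_j}u_j$ and $v=P_Mv$ be atoms, with $N^*=1$ and $M\le4$. Then $\J=|\int_{\R^3}u_1u_2u_3v|$ satisfies
\begin{align}
\J&\lesssim M^{1/2}N_*^{1/2},\label{Ja}\\
\J&\lesssim M^{1/2}N_*^{-1}\|u_j\|_4\|u_k\|_4\qquad(j\ne k).\label{Jb}
\end{align}
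If moreover $v=P_{M,m}v$ and $u_j=P_{N_j,n}u_j$ for one index $j$, then
\begin{equation}\label{Jc}
\J\lesssim N_*^{-C}e^{Cn-cm}M^{1/2+c}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{Ja}, assume $N_1\le N_2\le N_3$. The integral vanishes unless $\max(N_2,M)\gtrsim1$. We then apply Proposition \ref{bil}(i) to $u_1u_3$ and to $u_2v$. For \eqref{Jb}, we apply it to $u_iv$, where $i$ is the remaining index.

For \eqref{Jc}, we drop the ordering and assume $j=1$. Put $\kappa=N_*^3e^{-2n}$, so that $|w|\ge\kappa$ at the frequencies of $u_1$. It suffices to prove
\begin{equation}\label{two}
\J\lesssim\kappa^{-C}e^{-m/4}\qquad\text{and}\qquad \J\lesssim\kappa^{-C}M^{3/5},
\end{equation}
and to take the geometric mean with weights $\frac1{10}$ and $\frac9{10}$.

The frequencies of $v$ lie within $O(e^{-m})$ of $\{w=0\}$. If $e^{-m}\le c\kappa$, the first bound follows from $\J\le\|u_1v\|_2\|u_2\|_4\|u_3\|_4$ and Proposition \ref{bil}(ii). Otherwise it follows from \eqref{Ja}.

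For the second bound put $L=M^{4/5}$. By \eqref{Ja} we may assume $L\le c\kappa$. We apply $Q_L$ to the four functions, one after another. By Lemma \ref{atoms}(iii) and Bernstein's inequality, each replacement costs $O(\kappa^{-C}ML^{-1/2})=O(\kappa^{-C}M^{3/5})$. Indeed, the errors are bounded by expressions of the types
\[
\|u_1-Q_Lu_1\|_2\|u_2\|_4\|u_3\|_4\|v\|_\infty,\qquad
\|v-Q_Lv\|_{L^2_tL^\infty_{xy}}\prod_j\|Q_Lu_j\|_{L^6_tL^3_{xy}} .
\]
In the remaining integral, the frequencies satisfy $\sum_{j=1}^4\zeta_j=0$, $|\sum_{j=1}^4w(\zeta_j)|\le4L$ and $|\zeta_4|\le2M\le 2L$. Consequently
\[
|\Omega(\zeta_1,\zeta_2)|\le CL,\qquad|\zeta_1+\zeta_2|\ge N_*-2M\gtrsim\kappa .
\]
Since $\Omega(\zeta_1,\zeta_2)=6w(\zeta_1)+O(|\zeta_1-\zeta_2|)$, we also have $|\zeta_1-\zeta_2|\gtrsim\kappa$. Split $u_1$ and $u_2$ into $O(\kappa^{-2})$ pieces with frequencies in squares of side $c\kappa$. Each pair of pieces $u_1',u_2'$ that contributes satisfies the hypotheses of Proposition \ref{bil}(iii), with $c\kappa$ in place of $\kappa$. Its contribution is at most
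\[
\|\Pi_{CL}(Q_Lu_1',Q_Lu_2')\|_2\,\|Q_Lu_3\,Q_Lv\|_2\lesssim\kappa^{-C}L^{1/8}M^{1/2}=\kappa^{-C}M^{3/5}.
\]
This proves \eqref{two}.
\end{proof}

We next pass from atoms to $V$. It is essential that no logarithm of $M$ be lost. Put
\[
\sigma=1+\frac{|c_1|}{N^*},\qquad K=1_{\{M\le4N^*\}}\Big(\frac M{N^*}\Big)^{1/2}\Big(\frac{N_*}{N^*}\Big)^{1/4},\qquad
\Gamma=\min\Big\{1,\ e^{Cn-cm}\Big(\frac M{N^*}\Big)^c\Big\}.
\]

\begin{proposition}\label{key}
Let $u_j=P_{N_j}u_j\in V(I)$, and write $\I=\I(u_1,u_2,u_3)$.

\textup{(i)} We have $\|P_M\I\|_V\lesssim\sigma K\prod_j\|u_j\|_V$.

\textup{(ii)} If $u_j=P_{N_j,n}u_j$ for one index $j$, then $\|P_{M,m}\I\|_V\lesssim\sigma K\Gamma\prod_j\|u_j\|_V$.

\textup{(iii)} Suppose that two of the $u_j$ are free solutions, and let $u_k$ be either of them. Then in \textup{(i)} and \textup{(ii)} we may replace $\|u_k\|_V$ by $\|u_k\|_V^{1-\gamma}(N_k^{1/4}\|u_k\|_{L^4(I\times\R^2)})^\gamma$, where $\gamma>0$ is an absolute constant.

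\textup{(iv)} The bound \textup{(i)} holds with the additional factor $\min\{1,|I|(N^*)^3\}$.
\end{proposition}

\begin{proof}
On functions with frequencies $O(N^*)$, the operators $\partial_x$ and $A$ are convolutions with kernels of $L^1$ norm $O(N^*)$. For $A$, this follows from a smooth dyadic decomposition of the symbol. All our norms and localizations are invariant under translation and conjugation. It therefore suffices to treat the nonlinearity $u_1u_2u_3$, with $1/N^*$ in place of $\sigma$. By scaling we take $N^*=1$, and we normalize $\|u_j\|_V=1$. The output vanishes unless $M\le4$.

By Lemma \ref{atoms}(i), we have to bound $\int u_1u_2u_3v$ for an atom $v$ with the localization of the output. Expand the $u_i$ by Lemma \ref{atoms}(ii), and consider the term with indices $j_1,j_2,j_3$. By \eqref{Jb} and \eqref{L4j}, it is
\begin{equation}\label{Jd}
O\big(M^{1/2}N_*^{-3/2}\,2^{-\max(j_1,j_2,j_3)/2}\big).
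\end{equation}
For (i), take the geometric mean of \eqref{Ja} and \eqref{Jd} with weights $1-\gamma$ and $\gamma$. For (ii), take that of \eqref{Ja}, \eqref{Jd} and \eqref{Jc} with weights $1-2\gamma,\gamma,\gamma$, and combine the result with (i). If $\gamma$ is small, the exponent of $N_*$ is at least $1/4$. The sum over $j_1,j_2,j_3$ converges.

In (iii), the two free solutions are already atoms once restricted to a compact interval. We expand only the third function, and we apply \eqref{Jb} to its pieces and to $u_k$. Then \eqref{Jd} acquires the factor $N_k^{1/4}\|u_k\|_{L^4(I\times\R^2)}$, and we conclude as before.

Part (iv) follows from Bernstein's inequality, which gives $\|P_M(u_1u_2u_3)\|_{L^1(I;L^2)}\lesssim|I|MN_*$.
\end{proof}

\begin{proposition}\label{tri}
Let $r\ge0$ and $\beta\ge1/4$. On any interval $I\ni0$,
\begin{align}
\|\I(u_1,u_2,u_3)\|_\X&\lesssim\prod_j\|u_j\|_\X,\label{t1}\\
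\|\I(u_1,u_2,u_3)\|_{X^r}&\lesssim\sum_i\|u_i\|_{X^r}\prod_{j\ne i}\|u_j\|_\X,\label{t2}\\
\|\I(u_1,u_2,u_3)\|_{W^\beta}&\lesssim\prod_j\|u_j\|_{W^\beta}.\label{t3}
\end{align}
If two of the $u_j$ equal $Sf$, then in each product in \eqref{t1} and \eqref{t2} one factor $\|Sf\|_\X$ may be replaced by $\|f\|_\B^{1-\gamma}\|Sf\|_{\Z(I)}^\gamma$.
\end{proposition}

\begin{proof}
Proposition \ref{key} is symmetric in the inputs, so we consider only the terms with $N_3=N^*$.

\emph{Unweighted norms.} Let $\nu(N)=1+|c_1|^{1/2}N^{-1/2}$. Then $\sigma\le\nu(N_1)\nu(N_2)$. Summation over $n$ gives $\nu(N)\|P_Nu\|_V\lesssim\|u\|_\X$. Since $\sum_{N_1,N_2\le N_3}(N_*/N_3)^{1/4}\lesssim1$, Proposition \ref{key}(i) yields
\[
\|P_M\I\|_V\lesssim\|u_1\|_\X\|u_2\|_\X\sum_{N_3\ge M/4}(M/N_3)^{1/2}\|P_{N_3}u_3\|_V .
\]
Young's inequality gives \eqref{t2} and the bound for $\sup_M\|P_M\I\|_V$.

As $W^\beta\subset\X$, it remains to estimate $\I$ in $E^{q,\beta}$ for $(q,\beta)=(3,\frac16)$, and for $q=2$, $\beta\ge\frac14$. In both situations
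\begin{equation}\label{count}
\beta+1/q\le3\beta .
\end{equation}

\emph{Case 1: $M\ge1$.} Here $N_3\ge1/4$ and $\sigma\lesssim1$. We decompose only $u_3$ with respect to $n$. We have
\[
\varrho(M)(M/N_3)^{1/2}\lesssim(M/N_3)^{1/3}\varrho(N_3),\qquad m^\beta\Gamma\lesssim n^\beta\min(m/n,n/m)^\beta .
\]
By Proposition \ref{key}(ii), $\varrho(M)m^\beta\|P_{M,m}\I\|_V$ is at most a constant times
\[
\|u_1\|_\X\|u_2\|_\X\sum_{N_3\ge M/4}\ \sum_n\Big(\frac M{N_3}\Big)^{1/3}\min\Big(\frac mn,\frac nm\Big)^\beta\varrho(N_3)n^\beta\|P_{N_3,n}u_3\|_V .
\]
The $\ell^q$ norm of this expression is $\lesssim\|u_1\|_\X\|u_2\|_\X\|u_3\|_{E^{q,\beta}}$.

\emph{Case 2: $M<1$.} We decompose all three inputs into blocks $P_{N_j,n_j}u_j$, and we apply Proposition \ref{key}(ii) with $n=\min_jn_j$. Since $\varrho(M)M^{1/2}\le2$ and $\sigma N_3^{-1/2}\lesssim\varrho(N_3)^3$, and since $\varrho$ is decreasing,
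\[
\varrho(M)\sigma K\lesssim(N_*/N^*)^{1/4}\prod_j\varrho(N_j).
\]
Writing $M=2^{2-k}N_3$ with $k\ge0$, we have $\Gamma\lesssim\min\{1,e^{Cn-c(m+k)}\}$. Recall that $m$ is dyadic, while $k$ runs over all nonnegative integers. By \eqref{count},
\[
\|m^\beta\Gamma\|_{\ell^q_{k,m}}\lesssim n^{\beta+1/q}\le n^{3\beta}\le\Big(\frac{\min_jn_j}{\max_jn_j}\Big)^\beta\prod_jn_j^\beta .
\]
By the triangle inequality, this case contributes at most a constant times
\[
\sum_{N_j,n_j}\Big(\frac{N_*}{N^*}\Big)^{1/4}\Big(\frac{\min_jn_j}{\max_jn_j}\Big)^\beta\prod_j\varrho(N_j)n_j^\beta\|P_{N_j,n_j}u_j\|_V .
\]
Fix the ratios $N_j/N_3$ and $n_j/n_3$, apply H\"older's inequality, and then sum over the ratios. We obtain $\prod_j\|u_j\|_{E^{3,\beta}}\le\prod_j\|u_j\|_{E^{q,\beta}}$.

For the last assertion, we repeat these summations using Proposition \ref{key}(iii). The sequence of norms attached to one copy of $Sf$ is replaced by a geometric mean of its $V$ and $L^4$ sequences, and H\"older's inequality gives the claim. In \eqref{t2} we choose this copy among $u_1$ and $u_2$.
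\end{proof}

\subsection{The theory on bounded intervals}

\begin{proposition}\label{local}
\textup{(i)} Solutions of \eqref{E} are unique.

\textup{(ii)} For $f\in L^2$ and a bounded interval $I\ni0$, the solution with datum $\varepsilon f$ exists on $I$ for small real $\varepsilon$, and equals $\varepsilon Sf+\varepsilon^3\I(Sf,Sf,Sf)+O(\varepsilon^5)$ in $X^0(I)$.

\textup{(iii)} Assume \eqref{phys}. There is $\delta_0>0$ such that all data with $\|f\|_{L^2}<\delta_0$ give global solutions. For bounded $I$, the map $f\mapsto u\in X^0(I)$ is continuous, and $\|u\|_{X^4(I)}\le C_I\|f\|_{H^4}$.
\end{proposition}

\begin{proof}
We have $\sigma\min\{1,|I|(N^*)^3\}\lesssim1+|I|^{1/3}$. Summing Proposition \ref{key}(iv) as above, we get
\begin{equation}\label{loc}
\|\I(u_1,u_2,u_3)\|_{X^r(I)}\lesssim(1+|I|^{1/3})\sum_i\|u_i\|_{X^r}\prod_{j\ne i}\|u_j\|_{X^0}.
\end{equation}
The contraction principle gives (ii). It also gives the conclusions of (iii) on $[-1,1]$. Under \eqref{phys}, $H^4$ solutions conserve the mass: on pairing the nonlinearity with $\bar u$, the terms with $c_1$ and $c_4$ are imaginary, and the other two have real part $\frac14(c_2+c_3)\partial_x|u|^4$. Conservation extends to $L^2$ data by continuity, and (iii) follows by iteration.

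For (i), note that $K$ is a summable function of the three ratios $N_j/M$. Hence, for each $i$,
\[
\|\I(u_1,u_2,u_3)\|_{X^0(I)}\lesssim\|u_i\|_{X^0(I)}\sum_{\text{ratios}}K\sup_M\Big(\sigma\min\{1,|I|(N^*)^3\}\prod_{j\ne i}\|P_{N_j}u_j\|_V\Big).
\]
Fix $u_j\in X^0$ for $j\ne i$. Since $\|P_Nu_j\|_V\to0$ as $N\to\infty$, each supremum tends to zero as $|I|\to0$. So does the sum, by dominated convergence. Taking for $u_i$ the difference of two solutions, we see that they agree near any time at which they agree.
\end{proof}

\subsection{Global existence and scattering}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\eta=R^{1-\gamma}\delta^\gamma$ and $\Phi(z)=\I(Sf+z,Sf+z,Sf+z)$. For $0<\rho\le1$, consider the set
\[
\mathcal K=\{z:\ \|z\|_\X\le\rho,\ \|z\|_{X^r}\le\|f\|_{H^r}\}.
\]
By Fatou's lemma, it is complete for the distance of $\X$. Each term in the expansion of $\Phi(z)$ contains two copies of $Sf$ or two copies of $z$. Since $\|Sf\|_\X=\|f\|_\B\le R$, Proposition \ref{tri} gives, for $z,z'\in\mathcal K$,
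\begin{align*}
\|\Phi(z)\|_\X&\le C(R^2\eta+R\rho^2),\\
\|\Phi(z)\|_{X^r}&\le CR(\eta+\rho)\|f\|_{H^r},\\
\|\Phi(z)-\Phi(z')\|_\X&\le CR(\eta+\rho)\|z-z'\|_\X .
\end{align*}
Take $\rho=(4CR)^{-1}$ with $C\ge1$, and then $\delta$ so small that $CR^2\eta\le\rho/2$. Then $\Phi$ is a contraction of $\mathcal K$. Its fixed point gives a solution $u=Sf+z\in X^r(I)$, which is unique by Proposition \ref{local}. The limits of $S(-t)u(t)$ exist because $u\in X^r(I)$. The last assertion follows from $\|Sf\|_{\Z(\R)}\lesssim\|f\|_\B$, which is a consequence of \eqref{L4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (b). We have $\|Sf\|_{W^\beta}\sim\|f\|_{\HH^{1/2,\beta}}$. By \eqref{t3} and the analytic inverse function theorem, the map $u\mapsto u-\I(u,u,u)$ has a real analytic inverse near $0$ in $W^\beta(\R)\subset C_b(\R;\HH^{1/2,\beta})$. This gives (a), analyticity and scattering.

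Assume (a). Proposition \ref{local}(ii) identifies the third derivative of the flow map at $0$, so that
\begin{equation}\label{nec}
\sup_t\|\I(Sf,Sf,Sf)(t)\|_{\HH^{s,\beta}}\lesssim\|f\|_{\HH^{s,\beta}}^3 .
\end{equation}
Let $\lambda>0$ be small, let $0<d\le\lambda/100$, and take
\[
\widehat f=(d\lambda)^{-1/2}1_F,\qquad F=[d,4d]\times[\lambda,4\lambda].
\]
For $d\le\xi\le4d$ and $\mu\ge10d$ we have $\Lambda\sim\log(\mu/d)$. Hence $\|f\|_{\HH^{s,\beta}}\sim\lambda^{-s}\log^\beta(\lambda/d)$.

Let $\zeta_j\in F$ and $\zeta=\zeta_1-\zeta_2+\zeta_3$. The symbol of the nonlinearity at these frequencies is $c_1+O(\lambda)$, and $w(\zeta)$ and all $w(\zeta_j)$ are $O(d\lambda^2)$. There is therefore no cancellation in the Duhamel integral up to the time $t=c/(d\lambda^2)$. On $[d,2d]\times[0,\lambda]$ we have $1_F*1_{-F}*1_F\gtrsim(d\lambda)^2$, and so
\[
\big|\mathcal F_{xy}\I(Sf,Sf,Sf)(t,\zeta)\big|\gtrsim t(d\lambda)^{1/2}\sim d^{-1/2}\lambda^{-3/2}.
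\]
Thus \eqref{nec} implies
\[
\lambda^{-3}\int_{10d}^\lambda\mu^{-2s}\log^{2\beta}(\mu/d)\,d\mu\lesssim\lambda^{-6s}\log^{6\beta}(\lambda/d).
\]
Taking $d=\lambda/100$ and $\lambda\to0$ gives $s\ge1/2$. Now fix $\lambda$ and let $d\to0$. The integral is $\gtrsim d^{1-2s}$, so $s\le1/2$. For $s=1/2$ it is comparable to $\log^{2\beta+1}(\lambda/d)$, so $2\beta+1\le6\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The square of the weight of $\HH:=\HH^{1/2,1/4}$ is $\lesssim1+|\zeta|^{-1}\Lambda^{3/2}$. Since $\Lambda$ depends only on the angle and has logarithmic singularities, $|\zeta|^{-1}\Lambda^{3/2}\in L^{2,\infty}(\R^2)$. The H\"older and Hausdorff--Young inequalities in Lorentz spaces give
\[
\|f\|_\HH\lesssim\|f\|_{L^2}+\|\widehat f\|_{L^{4,2}}\lesssim\|f\|_{L^2}+\|f\|_{L^{4/3}}.
\]
The transformation of Lemma \ref{cov} preserves Lebesgue norms up to constants. Hence (i) follows from Theorem \ref{T2}.

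For (ii), let $f_Q$ be the transform of $1_Qv_0$, where $Q$ is a unit square. The bound just proved gives $\sum_Q\|f_Q\|_\HH^2\lesssim\|v_0\|_{L^2}^2$. By the Khintchine--Kahane inequality, $\|\sum_Q\pm f_Q\|_\HH$ exceeds $\delta$ with probability at most $C\exp(-c\delta^2/\|v_0\|_{L^2}^2)$. We apply Theorem \ref{T2} again.
\end{proof}

\subsection{Small data in $L^2$}

\begin{proof}[Proof of Theorem \ref{T3}]
Global well-posedness is Proposition \ref{local}(iii).

\emph{Step 1: small data with large variation.} Fix a Schwartz function $g$ with $0<\|g\|_{L^2}<\delta_0$ and an integer $k\ge1$. For small dyadic $\lambda$, let $u_\lambda$ be the solution with datum $\lambda g(\lambda\cdot)$, and write
\[
u_\lambda(t,x,y)=\lambda U_\lambda(\lambda^3t,\lambda x,\lambda y).
\]
Then $U_\lambda$ solves \eqref{E} with datum $g$ and with $c_1/\lambda$ in place of $c_1$. Put $G(\tau)=g\exp(c_1\tau|g|^2)$. We claim that
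\begin{equation}\label{ode}
\sup_{0\le\tau\le k}\|U_\lambda(\lambda\tau)-G(\tau)\|_{H^4}\longrightarrow0\qquad(\lambda\to0).
\end{equation}

Let $\I'$ be the operator $\I$ with $c_1=0$. In Proposition \ref{key}(iv) we use
\[
\min\{1,|I|(N^*)^3\}\le|I|^{1/24}N_*^{1/8}(N^*/N_*)^{1/8}.
\]
The last factor is absorbed by $K$, and $N_*^{1/8}$ by the regularity of the lowest input. Thus
\[
\|\I'(U,U,U)\|_{X^4(I)}\lesssim|I|^{1/24}\|U\|_{X^4(I)}^3 .
\]
The function $G_\lambda(t)=G(t/\lambda)$ solves $\partial_tG_\lambda=\lambda^{-1}c_1|G_\lambda|^2G_\lambda$, and it is bounded in $H^7$ on $[0,k\lambda]$, uniformly in $\lambda$. By \eqref{L1}, it is uniformly bounded in $X^4([0,k\lambda])$.

Let $e(t)=\|U_\lambda-G_\lambda\|_{X^4([0,t])}$. This function vanishes at $0$. It is continuous by dominated convergence, since each dyadic piece of $U_\lambda-G_\lambda$ is Lipschitz in time. As long as $e(t)\le1$ and $t\le k\lambda$, the Duhamel formulas, \eqref{L1} and the algebra property of $H^4$ give
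\[
e(t)\le C_{g,k}\Big(\lambda+\lambda^{1/24}+\lambda^{-1}\int_0^te(t')\,dt'\Big).
\]
Gronwall's inequality and a continuity argument prove \eqref{ode}.

It follows that $S(-\lambda j)U_\lambda(\lambda j)\to G(j)$ in $L^2$ for $j=0,\dots,k$. Since $c_1$ is imaginary and nonzero, $\|G(j)-G(j-1)\|_{L^2}=\|G(1)-g\|_{L^2}>0$. The variation is invariant under the rescaling, so
\[
\liminf_{\lambda\to0}\var_p(u_\lambda;[0,\infty))\ge k^{1/p}\|G(1)-g\|_{L^2}.
\]
As $k$ is arbitrary, there are Schwartz data of any prescribed small positive mass whose solutions have arbitrarily large $p$-variation.

\emph{Step 2: genericity.} For integers $p,B\ge1$, let $F_{p,B}$ be the set of data in the ball for which $\var_p(u;[0,\infty))\le B$. It is translation invariant, and it is relatively closed by Proposition \ref{local}(iii). It suffices to show that its interior is empty.

Otherwise, there are $f\in\mathcal S$ and $0<\varepsilon<\delta_0$ such that $f+h\in F_{p,B}$ whenever $\|h\|_{L^2}\le\varepsilon$. By Step 1, we can choose $h\in\mathcal S$ with $\|h\|_{L^2}\le\varepsilon$ and $h\notin F_{p,B}$. By translation invariance, $h+f(\cdot+(j,0))\in F_{p,B}$ for all $j\in\mathbb N$.

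The corresponding solutions $u_j$ are bounded in $C([0,T];H^4)\cap C^1([0,T];H^1)$ for each $T$. A subsequence converges in $C([0,T];H^3_{\rm loc})$ for each $T$, and weakly in $L^2$ at every time, to a function $u\in L^\infty_{\rm loc}H^4$ with $u(0)=h$. We can pass to the limit in the equation; for the nonlocal term we use that $A(|u_j|^2)\rightharpoonup A(|u|^2)$ in $L^2$. By \eqref{L1}, $u$ belongs to $X^0$ on compact intervals, so it is the solution with datum $h$. Weak lower semicontinuity gives $\var_p(u;[0,\infty))\le B$, a contradiction.

\emph{Step 3: the space $\mathcal Y$.} After the change of variables, an element of $\mathcal Y$ is continuous in $L^2$, and on each half-line its inhomogeneous Littlewood--Paley pieces are square summable in the atomic space $U^2_S$. For a $U^2_S$ atom $a$, orthogonality gives $\sum_N(\sup_t\|P_Na(t)\|_{L^2}+\var_2(P_Na;\R))^2\lesssim1$. Hence a solution in $\mathcal Y$ belongs to $X^0([0,\infty))$ and has finite $2$-variation there. By uniqueness, it is the solution considered above. Its datum therefore lies in the meagre set $\bigcup_{p,B}F_{p,B}$.
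\end{proof}

\section{Final comments}\label{final}

Two natural statements remain undecided: that every small $L^2$ solution of \eqref{D} scatters, with no quantitative bound, and that all data of large mass give global solutions. The first is already a large data problem. Indeed, if $u=\lambda^{3/2}U(\lambda^3t,\lambda x,\lambda y)$, then $\|u\|_{L^2}=\lambda^{1/2}\|U\|_{L^2}$ and
\[
\partial_tU+\partial_x(\partial_x^2-3\partial_y^2)U=c_1|U|^2U+\lambda\big(c_2|U|^2\partial_xU+c_3U^2\partial_x\bar U+c_4UA(|U|^2)\big).
\]
Any datum for $U$ corresponds to a small datum for $u$ once $\lambda$ is small. A proof would thus have to exclude solitary waves and other nondispersive solutions of arbitrary size for small perturbations of a third-order cubic equation whose energy has no sign. Theorems \ref{T2} and \ref{T3} show that a small data iteration in $L^2$ cannot do this.

\end{document}
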